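```latex
\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{definition}{\underline{Definition}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{example}{\underline{Example}}[section]
\newtheorem{remark}{\underline{Remark}}
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{{\rm Tr}}

\title{An Elementary Proof of the Interference-Temperature
Characterization for MISO Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This correspondence revisits the multiple-input single-output (MISO)
interference channel whose receivers treat interference as noise. Zhang
and Cui showed that at any Pareto-optimal rate-tuple, every transmitter
attains its own capacity under suitable interference-temperature
constraints, and does so with a beamformer that is given in closed form
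by the dual variables. We give a short, self-contained proof of this
theorem. The beamformer is read off from the minimizers of an explicit
smooth function, and one application of the Cauchy--Schwarz inequality
proves that it is optimal and, for nondegenerate channels, unique. No
duality, multiplier, or separation theorem is invoked. The proof also
covers degenerate channels and zero interference levels, where the
original statement needs to be qualified.
\end{abstract}

\begin{IEEEkeywords}
Beamforming, Cauchy--Schwarz inequality, interference channel,
interference temperature, Pareto boundary.
\end{IEEEkeywords}

\section{Introduction}

When neighboring cells of a wireless network share one frequency band,
the signal that a base station (BS) sends to its own mobile station (MS)
disturbs the MSs of the other cells. A BS with several antennas can trade
its useful signal power against this disturbance through its transmit
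covariance matrix. With one single-antenna MS per cell, the resulting
model is the multiple-input single-output interference channel (MISO-IC),
and the efficient trade-offs form the Pareto boundary of its rate region.
For beamforming transmitters, this boundary was parameterized by complex
coefficients in \cite{JLD}. Zhang and Cui \cite{ZC} described it by real
{\it interference temperature} (IT) levels, one for each cross link. Their
main result \cite[Propositions 3.1 and 3.2]{ZC} states that at a
Pareto-optimal point each BS solves a single-user cognitive radio (CR)
problem, whose solution has rank one and an explicit form.

Several proofs of this result, or of parts of it, are available. The proof
in \cite{ZC} invokes strong duality, whitens the Lagrangian, and optimizes
in turn over the eigenvalues and the eigenvectors of the covariance
matrix. The rank-one property of the CR problem had been obtained in
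\cite{ZL} from the Karush--Kuhn--Tucker (KKT) conditions. The optimality
of beamforming for the MISO-IC was proved in \cite{SCP} through an
extension of Sylvester's law of inertia, and was studied in \cite{MJ,WF}
through supporting hyperplanes of the power gain region. Covariance
problems of the CR type were reduced to second-order cone programs in
\cite{WES,Sagnol}, where the proof in \cite{Sagnol} combines semidefinite
complementary slackness with a continuity argument. The quickest way to a
rank-one optimum is to replace an optimal $\mv{S}$ by
$\mv{S}\mv{h}\mv{h}^H\mv{S}/(\mv{h}^H\mv{S}\mv{h})$, with $\mv{h}$ the
direct channel, as is done in \cite{Liu} for a related problem. This
substitution settles existence in one line, but it gives neither the
formula for the beamformer nor uniqueness. The derivations of the formula
that we know of rest on strong duality or on a multiplier theorem.

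In this correspondence, we prove the whole theorem from three facts: a
continuous function that grows at infinity has a minimum, its partial
derivatives there obey the usual sign conditions, and the Cauchy--Schwarz
inequality holds. The idea is to {\it construct} a beamformer and a
matching upper bound together, so that no optimal covariance matrix ever
has to be analyzed. The tools are borrowed. The function that we minimize
is a regularized form of the $c$-optimality criterion in the design of
experiments, and differentiating such a criterion to obtain a certificate
of optimality is the device behind the equivalence theorems of that field
\cite{KW,Puk}. The closest earlier work is \cite{Sagnol}, which links
$c$-optimal design to rank-one solutions, and which also uses a limiting
argument and the subspace reduction for zero constraints that appears
below. Our contribution is the resulting direct proof of the theorem of
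\cite{ZC}.

{\it Notation}: Vectors and matrices are set in boldface. We write
$(\cdot)^H$ for the conjugate transpose, $\Tr(\cdot)$ for the trace,
$\|\cdot\|$ for the Euclidean norm, and $\mv{I}$ for an identity matrix.
Positive semi-definiteness is written as $\mv{S}\succeq0$, while
inequalities between real vectors hold entry by entry. Finally,
$(x)^+=\max(x,0)$ and $\log=\log_2$.

\section{System Model}

There are $K$ BSs and $K$ MSs. BS $k$ has $M_k\geq1$ antennas and a power
budget $P_k>0$. It transmits a circularly symmetric Gaussian signal with
covariance matrix $\mv{S}_k\succeq0$, $\Tr(\mv{S}_k)\leq P_k$,
independently of the other BSs. The channel from BS $k$ to MS $j$ is
$\mv{h}_{kj}^H$, with $\mv{h}_{kj}\in\mathbb{C}^{M_k}$, and the noise
power at MS $k$ is $\sigma_k^2>0$. Treating interference as noise, MS $k$
supports the rate
\begin{equation}\label{eq:rate}
R_k(\mv{S}_1,\ldots,\mv{S}_K)=\log\left(1+
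\frac{\mv{h}_{kk}^H\mv{S}_k\mv{h}_{kk}}
{\sigma_k^2+\sum_{j\neq k}\mv{h}_{jk}^H\mv{S}_j\mv{h}_{jk}}\right).
\end{equation}
A tuple $(r_1,\ldots,r_K)$ is {\it achieved} by such matrices if
$0\leq r_k\leq R_k(\mv{S}_1,\ldots,\mv{S}_K)$ for every $k$. The rate
region $\mathcal{R}$ is the set of all tuples achieved in this way. BS $k$
is said to use {\it beamforming} if $\mv{S}_k=\mv{w}_k\mv{w}_k^H$ for some
vector $\mv{w}_k$.

\begin{definition}
A point $\mv{r}\in\mathcal{R}$ is {\it Pareto optimal} if
$\mv{r}'\in\mathcal{R}$ and $\mv{r}'\geq\mv{r}$ imply $\mv{r}'=\mv{r}$.
\end{definition}

The proof in \cite{ZC} treats the channels as independent random vectors
and argues with probability one. We use the following deterministic
condition instead, and only where it is needed.

\begin{definition}\label{def:nondeg}
BS $k$ is {\it nondegenerate} if every subset of
$\{\mv{h}_{kj}:j\neq k\}$ whose span contains $\mv{h}_{kk}$ spans all of
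$\mathbb{C}^{M_k}$.
\end{definition}

The empty subset is included, so the condition implies
$\mv{h}_{kk}\neq\mv{0}$. It only excludes $\mv{h}_{kk}$ from finitely many
proper subspaces. Hence, for any $M_k$ and $K$, it holds with probability
one when $\mv{h}_{kk}$ has a density and is independent of the cross links.

\section{Characterizing Pareto Boundary for MISO-IC via a Cauchy--Schwarz
Bound}

Let $\mv{\Gamma}\geq0$ collect the IT levels $\Gamma_{kj}$, $j\neq k$,
where $\Gamma_{kj}$ limits the interference from BS $k$ to MS $j$. With
$N_k=\sigma_k^2+\sum_{j\neq k}\Gamma_{jk}$, the CR problem of BS $k$ is
\begin{align}\label{eq:CR}
\mathop{\mathtt{Max.}}_{\mv{S}_k\succeq0}&~~~
\log\left(1+\mv{h}_{kk}^H\mv{S}_k\mv{h}_{kk}/N_k\right)\nonumber\\
\mathtt{s.t.}&~~~\mv{h}_{kj}^H\mv{S}_k\mv{h}_{kj}\leq\Gamma_{kj},
~\forall j\neq k,\qquad \Tr(\mv{S}_k)\leq P_k.
\end{align}
Its optimal value is denoted by $C_k(\mv{\Gamma})$, and depends only on
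the levels that carry the index $k$. For a fixed $k$, we put
\[
\mv{Q}_j=\mv{h}_{kj}\mv{h}_{kj}^H,\quad b_j=\Gamma_{kj}\quad(j\neq k),
\qquad \mv{Q}_k=\mv{I},\quad b_k=P_k,
\]
so that all $K$ constraints read $\Tr(\mv{Q}_j\mv{S}_k)\leq b_j$. For
$\mv{\lambda}=(\lambda_1,\ldots,\lambda_K)\geq0$, let
\[
\mv{B}(\mv{\lambda})=\sum_{j=1}^K\lambda_j\mv{Q}_j
=\sum_{j\neq k}\lambda_j\mv{h}_{kj}\mv{h}_{kj}^H+\lambda_k\mv{I}.
\]
The closed form in \cite{ZC} is expressed through the minimizers of the
dual function $g(\mv{\lambda})=\sup_{\mv{S}\succeq0}L(\mv{S},\mv{\lambda})$,
where
\[
L(\mv{S},\mv{\lambda})=\log\left(1+\mv{h}_{kk}^H\mv{S}\mv{h}_{kk}/N_k\right)
-\Tr(\mv{B}(\mv{\lambda})\mv{S})+\sum_{j=1}^K\lambda_jb_j.
\]
Our first proposition solves the problem of a single BS.

\begin{proposition}\label{prop:CR}
Fix $k$ and $\mv{\Gamma}\geq0$.
\begin{itemize}
\item[(a)] Problem (\ref{eq:CR}) has an optimal solution of the form
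$\mv{w}_k\mv{w}_k^H$. If BS $k$ is nondegenerate, there is no other
optimal solution.
\item[(b)] Suppose that BS $k$ is nondegenerate and $\Gamma_{kj}>0$ for all
$j\neq k$. Then $g$ attains its minimum over $\mv{\lambda}\geq0$, and the
minimum equals $C_k(\mv{\Gamma})$. For every minimizer $\mv{\lambda}$, the
matrix $\mv{B}(\mv{\lambda})$ is invertible, and the optimal solution is
given by
\begin{equation}\label{eq:BF}
\mv{w}_k=\sqrt{p_k}\,\mv{B}(\mv{\lambda})^{-1}\mv{h}_{kk},\qquad
p_k=\left(\frac{1}{\ln2}-\frac{N_k}{\beta_k}\right)^{\!+}\frac{1}{\beta_k},
\end{equation}
where $\beta_k=\|\mv{B}(\mv{\lambda})^{-1/2}\mv{h}_{kk}\|^2$.
\item[(c)] Suppose that $Z=\{j\neq k:\Gamma_{kj}=0\}$ is nonempty, and let
$V$ be the orthogonal complement of $\{\mv{h}_{kj}:j\in Z\}$. If
$V=\{\mv{0}\}$, the solution is $\mv{0}$. Otherwise, let the columns of
$\mv{U}$ be an orthonormal basis of $V$. The optimal solutions are the
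matrices $\mv{U}\mv{S}'\mv{U}^H$, where $\mv{S}'$ solves (\ref{eq:CR})
with channels $\mv{U}^H\mv{h}_{kj}$ and without the constraints in $Z$.
This reduced problem inherits nondegeneracy, in which case (b) gives
$\mv{S}'$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:CR}.
\end{IEEEproof}

The second proposition passes from one BS to the network. It holds for
arbitrary channels.

\begin{proposition}\label{prop:Pareto}
Let $(r_1,\ldots,r_K)$ be Pareto optimal and achieved by
$\mv{S}_1,\ldots,\mv{S}_K$, and set
$\Gamma_{kj}=\mv{h}_{kj}^H\mv{S}_k\mv{h}_{kj}$ for all $j\neq k$. Then, for
every $k$, $r_k=C_k(\mv{\Gamma})$ and $\mv{S}_k$ is optimal for Problem
(\ref{eq:CR}). The same rate-tuple is achieved when each BS uses its
beamformer $\mv{w}_k$ from Proposition \ref{prop:CR}, and
$\mv{S}_k=\mv{w}_k\mv{w}_k^H$ for every nondegenerate BS.
\end{IEEEproposition@dummy}
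\end{proposition}
\begin{IEEEproof}
The proof is given in Appendix \ref{app:Pareto}.
\end{IEEEproof}

Together, these two propositions give the main theorem of \cite{ZC}. The
hypotheses in Proposition \ref{prop:CR}(b) are not displayed in the
original statement, but its proof uses both of them, through strict
feasibility and through the probability-one argument. Neither can be
dropped, as we show next.

\begin{example}
Let $K=M_1=2$ and $\mv{h}_{12}=[1,0]^T$. First, take
$\mv{h}_{11}=[1,0]^T$, $\Gamma_{12}=1$, and $P_1=2$. Then BS 1 is
degenerate, and the rank-two matrix $\mv{I}$ is optimal. Next, take
$\mv{h}_{11}=[1,1]^T$ and $\Gamma_{12}=0$. Then BS 1 is nondegenerate, and
the optimal beamformer is $[0,\sqrt{P_1}]^T$. It is not of the form
(\ref{eq:BF}), because $\mv{B}(\mv{\lambda})$ is diagonal and the first
entry of $\mv{B}(\mv{\lambda})^{-1}\mv{h}_{11}$ never vanishes. This second
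case does occur on the Pareto boundary, at the point where MS 2 has its
largest possible rate, and part (c) supplies the correct formula there.
\end{example}

\begin{remark}
The simplification relative to earlier work is as follows. Conditions
(\ref{eq:cert}) in Appendix \ref{app:CR} are the KKT conditions of the
cone program considered in \cite{WES,Sagnol}. We obtain them from one
partial derivative, and so need no multiplier theorem. The single
inequality (\ref{eq:CS}) then replaces the whitening and the eigenvalue
optimization in \cite{ZC}, the matrix multiplier and rank count of the KKT
approach, and the inertia argument in \cite{SCP}. It also replaces the
substitution in \cite{Liu}, since optimality among matrices of all ranks,
uniqueness, and the absence of a duality gap all follow from it. The
Lagrangian enters only in Step 3, because the statement of part (b) refers
to it. Proposition \ref{prop:Pareto} rests on the same monotonicity as its
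counterparts in \cite{ZC,SCP}, and changing all BSs at once reduces its
proof to one chain of inequalities.
\end{remark}

\section{Concluding Remarks}

We have given an elementary and self-contained proof of the IT
characterization of the Pareto boundary for the MISO-IC, including the
closed-form beamformer, its uniqueness, and the case of zero IT levels.
Steps 1 and 2 of Appendix \ref{app:CR} produce an optimal beamformer for
any matrices $\mv{Q}_j\succeq0$ and limits $b_j>0$ that include a total
power constraint. They therefore apply as well to additional per-antenna
constraints and to protected receivers with several antennas. We have not
revisited the decentralized algorithm that \cite{ZC} builds on the
characterization, or the question of its convergence to the Pareto
boundary.

\appendices

\section{Proof of Proposition \ref{prop:CR}}\label{app:CR}

Write $\mv{h}=\mv{h}_{kk}$, $N=N_k$, and $C=C_k(\mv{\Gamma})$. In Steps
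1--3, we assume that all $b_j$ are positive.

{\it Step 1 (construction).} We claim that there are $\mv{\nu}\geq0$ and
$\mv{w}$ such that, with $\mv{B}=\mv{B}(\mv{\nu})$,
\begin{equation}\label{eq:cert}
\mv{B}\mv{w}=\mv{h},\qquad \mv{w}^H\mv{Q}_j\mv{w}\leq b_j~~\forall j,\qquad
\mv{w}^H\mv{B}\mv{w}=\sum_j\nu_jb_j.
\end{equation}
For $\epsilon>0$, the smooth function
\[
F(\mv{\nu})=\mv{h}^H(\mv{B}(\mv{\nu})+\epsilon\mv{I})^{-1}\mv{h}
+\sum_j\nu_jb_j
\]
is at least $\sum_j\nu_jb_j$, so it has a minimizer over $\mv{\nu}\geq0$.
At this point, put $\mv{w}=(\mv{B}+\epsilon\mv{I})^{-1}\mv{h}$. The
derivative
\[
\partial F/\partial\nu_j=b_j-\mv{w}^H\mv{Q}_j\mv{w}
\]
is non-negative, and is zero if $\nu_j>0$. This gives the last two
conditions in (\ref{eq:cert}), while the first holds in the form
$\mv{B}\mv{w}+\epsilon\mv{w}=\mv{h}$. The pair $(\mv{w},\mv{\nu})$ is
bounded independently of $\epsilon$, because $\|\mv{w}\|^2\leq P_k$ and
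$\sum_j\nu_jb_j=\mv{w}^H\mv{B}\mv{w}\leq\mv{w}^H\mv{h}\leq
\sqrt{P_k}\|\mv{h}\|$. Any limit point as $\epsilon\to0$ thus satisfies
(\ref{eq:cert}).

{\it Step 2 (optimality and uniqueness).} By (\ref{eq:cert}),
$\mv{w}\mv{w}^H$ is feasible, and
$\tau\triangleq\mv{h}^H\mv{w}=\mv{w}^H\mv{B}\mv{w}=\sum_j\nu_jb_j$. Write
any $\mv{S}\succeq0$ as $\sum_i\mv{x}_i\mv{x}_i^H$. The Cauchy--Schwarz
inequality for the semi-definite form $\mv{B}$ yields
\begin{equation}\label{eq:CS}
\mv{h}^H\mv{S}\mv{h}=\sum_i|\mv{w}^H\mv{B}\mv{x}_i|^2
\leq\tau\sum_i\mv{x}_i^H\mv{B}\mv{x}_i=\tau\,\Tr(\mv{B}\mv{S}).
\end{equation}
If $\mv{S}$ is feasible, then $\Tr(\mv{B}\mv{S})\leq\sum_j\nu_jb_j=\tau$,
and so $\mv{h}^H\mv{S}\mv{h}\leq\tau^2=|\mv{h}^H\mv{w}|^2$. Hence
$\mv{w}\mv{w}^H$ is optimal and $C=\log(1+\tau^2/N)$.

Now let BS $k$ be nondegenerate. The range of any $\mv{B}(\mv{\lambda})$ is
either the whole space or the span of some cross-link vectors. By
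Definition \ref{def:nondeg}, therefore,
\begin{equation}\label{eq:inv}
\mv{B}(\mv{\lambda})\text{ is invertible whenever its range contains }\mv{h}.
\end{equation}
In particular, $\mv{B}$ is positive definite, and $\tau>0$ since
$\mv{h}\neq\mv{0}$. An optimal $\mv{S}$ gives equality in (\ref{eq:CS}),
which makes every $\mv{x}_i$ a multiple of $\mv{w}$. Thus
$\mv{S}=a\mv{w}\mv{w}^H$, and $\mv{h}^H\mv{S}\mv{h}=\tau^2$ forces $a=1$.
This proves (a) for positive IT levels.

{\it Step 3 (closed form).} Let BS $k$ still be nondegenerate, and put
$c=\tau/((N+\tau^2)\ln2)>0$. With $s=\mv{h}^H\mv{S}\mv{h}$, inequality
(\ref{eq:CS}) gives
\[
L(\mv{S},c\mv{\nu})\leq\log(1+s/N)-cs/\tau+c\tau\leq C,
\]
since the middle expression is concave in $s$ and stationary at
$s=\tau^2$. On the other hand, feasibility of $\mv{w}\mv{w}^H$ gives
$g(\mv{\lambda})\geq L(\mv{w}\mv{w}^H,\mv{\lambda})\geq C$ for all
$\mv{\lambda}\geq0$. Hence $\min g=g(c\mv{\nu})=C$, and for every minimizer
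$\mv{\lambda}$ the function $\mv{x}\mapsto L(\mv{x}\mv{x}^H,\mv{\lambda})$
is maximized at $\mv{w}$. Its gradient vanishes there, that is,
\[
\mv{B}(\mv{\lambda})\mv{w}
=\frac{\mv{h}\mv{h}^H\mv{w}}{(N+|\mv{h}^H\mv{w}|^2)\ln2}=c\mv{h}.
\]
By (\ref{eq:inv}), $\mv{w}=c\mv{B}(\mv{\lambda})^{-1}\mv{h}$. It follows
that $\beta_k=\tau/c=(N+\tau^2)\ln2$, and substituting this in
(\ref{eq:BF}) gives $p_k=c^2$. This proves (b).

{\it Step 4 (zero IT levels).} For $\mv{S}\succeq0$, the constraints in $Z$
say that $\mv{S}\mv{h}_{kj}=\mv{0}$ for $j\in Z$. Equivalently,
$\mv{S}=\mv{0}$ if $V=\{\mv{0}\}$, and $\mv{S}=\mv{U}\mv{S}'\mv{U}^H$ with
$\mv{S}'\succeq0$ otherwise. Since $\Tr(\mv{S})=\Tr(\mv{S}')$, this
substitution gives the reduced problem in (c), all of whose limits are
positive. Suppose that BS $k$ is nondegenerate and that $\mv{U}^H\mv{h}$
lies in the span of $\{\mv{U}^H\mv{h}_{kj}:j\in J\}$ for a set $J$ of
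remaining cross links. Then the span of $\{\mv{h}_{kj}:j\in J\cup Z\}$
contains $\mv{h}$, and so equals $\mathbb{C}^{M_k}$. Applying $\mv{U}^H$
shows that $\{\mv{U}^H\mv{h}_{kj}:j\in J\}$ spans the reduced space. This
proves (c), and (a) follows for all $\mv{\Gamma}\geq0$.

\section{Proof of Proposition \ref{prop:Pareto}}\label{app:Pareto}

For each $k$, let $\mv{w}_k$ be given by Proposition \ref{prop:CR}(a). Then
\[
r_k\leq R_k(\mv{S}_1,\ldots,\mv{S}_K)\leq C_k(\mv{\Gamma})
\leq R_k(\mv{w}_1\mv{w}_1^H,\ldots,\mv{w}_K\mv{w}_K^H),\qquad k=1,\ldots,K.
\]
The second inequality holds because $\mv{S}_k$ is feasible for
(\ref{eq:CR}), with objective value $R_k(\mv{S}_1,\ldots,\mv{S}_K)$. The
third holds because $|\mv{h}_{jk}^H\mv{w}_j|^2\leq\Gamma_{jk}$, so that the
denominator in (\ref{eq:rate}) is at most $N_k$. The rightmost rates form a
point of $\mathcal{R}$, and Pareto optimality therefore forces equality
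throughout. Thus $r_k=C_k(\mv{\Gamma})$, each $\mv{S}_k$ is optimal for
(\ref{eq:CR}), and the beamformers achieve $(r_1,\ldots,r_K)$. For a
nondegenerate BS, uniqueness gives $\mv{S}_k=\mv{w}_k\mv{w}_k^H$.

\begin{thebibliography}{99}

\bibitem{JLD} E. A. Jorswieck, E. G. Larsson, and D. Danev, ``Complete
characterization of the Pareto boundary for the MISO interference
channel,'' {\it IEEE Trans. Signal Process.}, vol. 56, no. 10,
pp. 5292--5296, 2008.

\bibitem{ZC} R. Zhang and S. Cui, ``Cooperative interference management
with MISO beamforming,'' {\it IEEE Trans. Signal Process.}, vol. 58,
no. 10, 2010; arXiv:0910.2771.

\bibitem{ZL} R. Zhang and Y.-C. Liang, ``Exploiting multi-antennas for
opportunistic spectrum sharing in cognitive radio networks,'' {\it IEEE J.
Sel. Topics Signal Process.}, vol. 2, no. 1, 2008; arXiv:0711.4414.

\bibitem{SCP} X. Shang, B. Chen, and H. V. Poor, ``Multiuser MISO
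interference channels with single-user detection: Optimality of beamforming
and the achievable rate region,'' {\it IEEE Trans. Inf. Theory}, vol. 57,
no. 7, 2011; arXiv:0907.0505.

\bibitem{MJ} R. Mochaourab and E. A. Jorswieck, ``Optimal beamforming in
interference networks with perfect local channel information,'' {\it IEEE
Trans. Signal Process.}, vol. 59, no. 3, 2011; arXiv:1004.4492.

\bibitem{WF} S. Wesemann and G. Fettweis, ``Distributed asynchronous
optimization framework for the MISO interference channel,''
arXiv:1404.3525, 2014.

\bibitem{WES} A. Wiesel, Y. C. Eldar, and S. Shamai (Shitz), ``Zero-forcing
precoding and generalized inverses,'' {\it IEEE Trans. Signal Process.},
vol. 56, no. 9, pp. 4409--4418, 2008.

\bibitem{Sagnol} G. Sagnol, ``A class of semidefinite programs with
rank-one solutions,'' {\it Linear Algebra Appl.}, vol. 435, 2011;
arXiv:0909.5577.

\bibitem{Liu} X. Liu, T. Huang, N. Shlezinger, Y. Liu, J. Zhou, and
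Y. C. Eldar, ``Joint transmit beamforming for multiuser MIMO communications
and MIMO radar,'' {\it IEEE Trans. Signal Process.}, vol. 68, 2020;
arXiv:1912.03420.

\bibitem{KW} J. Kiefer and J. Wolfowitz, ``The equivalence of two extremum
problems,'' {\it Canad. J. Math.}, vol. 12, pp. 363--366, 1960.

\bibitem{Puk} F. Pukelsheim, {\it Optimal Design of Experiments}. New York:
Wiley, 1993.

\end{thebibliography}

\end{document}
```

Typesetting note: delete the stray line `\end{IEEEproposition@dummy}` at the end of the second proposition before compiling.
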